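\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Totally disconnected reflection under PFA]{Totally disconnected reflection of nonmetrizability under the Proper Forcing Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming PFA, we show that a nonmetrizable compact space $K$ has a closed subspace with a nonmetrizable totally disconnected continuous image in each of three cases: $K$ is dissipated, $K$ is a Fedorchuk compactum of arbitrary height, or $K$ maps into a metrizable space with finitely Suslinian fibers. Koszmider had proved this for spaces obtained by a single splitting of a metrizable compactum. We also obtain Fremlin's two-to-one conjecture for the first two classes. In particular, PFA implies that there is no hereditarily Lindel\"of Aronszajn compactum, which answers a question of Hart and Kunen. In ZFC we construct a nonmetrizable compact $K$ such that every nonmetrizable closed subspace of $K^\N$ contains a Hilbert cube. The reflection problem for arbitrary compact spaces is not settled here.
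\end{abstract}

\maketitle

\section{Introduction}

We study whether the nonmetrizability of a compact space can be detected by a totally disconnected one. Koszmider \cite{kosz} considered two forms of this problem, the second of which comes from \cite{gm}.

\begin{question}\label{question} Let $K$ be a nonmetrizable compact space.
\begin{enumerate}
\item Must $K$ have a nonmetrizable totally disconnected closed subspace?
\item Must some closed subspace of $K$ map continuously onto a nonmetrizable totally disconnected space?
\end{enumerate}
\end{question}

He answered (1) negatively in ZFC, using a space obtained by splitting points of $[0,1]$ into intervals. He also showed that counterexamples to (2) are consistent with MA$+\neg$CH, and that under OCA\footnote{OCA is the following statement. If $Y$ is separable metrizable and $[Y]^2=P_0\cup P_1$ is a partition with $P_0$ open, then either $Y$ has an uncountable $P_0$-homogeneous subset or $Y$ is a countable union of $P_1$-homogeneous sets. PFA implies OCA and MA$+\neg$CH; see \cite{partition}.} no space obtained by a single splitting of a metrizable compactum is a counterexample \cite[Theorems 4.5 and 4.7]{kosz}.

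Question \ref{question} (2) is related to two older problems (see \cite{gm}). Fremlin's problem asks whether it is consistent that every perfectly normal compactum has an at most two-to-one continuous map into a metrizable space. Rudin's problem asks whether it is consistent that all locally connected perfectly normal compacta are metrizable. The closest positive results known to us are Gruenhage's theorem on cometrizable spaces \cite{gruenhage}, Kunen's Theorem 4.3 of \cite{kunenloc}, and Koszmider's theorem quoted above. These arguments rest on one fixed metrizable topology, over which uncountably many points are split. They do not reach a space built in $\omega_1$ steps with only countably many points split at each step. Hart and Kunen \cite{hk} called first countable spaces of this kind Aronszajn compacta. They built hereditarily Lindel\"of ones from $\diamondsuit$ and asked whether one exists in ZFC \cite[Question 1.7]{hk}.

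We treat iterations of splitting of any length, that is, Fedorchuk compacta, as well as two further classes. The definitions are in Section \ref{fibers}. Our results are the following.
{\it
\begin{enumerate}[(a)]
\item Assume PFA. The answer to Question \ref{question} (2) is positive if $K$ is dissipated, if $K$ is a Fedorchuk compactum, or if $K$ has a continuous map into a metrizable space with finitely Suslinian fibers (Theorem \ref{main}).
\vskip 3pt
\item Assume PFA. Every perfectly normal compactum which is dissipated or Fedorchuk has an at most two-to-one continuous map into a metrizable space. There is no hereditarily Lindel\"of Aronszajn compactum (Theorem \ref{fremlin}).
\vskip 3pt
\item Assume PFA. Every locally connected perfectly normal compactum in one of the classes from (a) is metrizable (Corollary \ref{rudin}).
\vskip 3pt
\item There is in ZFC a nonmetrizable compact $K$ such that every nonmetrizable closed subspace of $K^\N$ contains a Hilbert cube (Theorem \ref{zfc}).
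\end{enumerate}}

In (a), PFA cannot be weakened to MA$+\neg$CH, because the Filippov space of \cite[Theorem 4.5]{kosz} belongs to all three classes. Result (d) extends Koszmider's ZFC example from $K$ to its countable power. The space in (d) is a Fedorchuk compactum, so continuous images cannot be omitted from (a). We do not answer Question \ref{question} (2) for all compact spaces. A consistent positive answer would also solve Rudin's problem, as the proof of Corollary \ref{rudin} shows.

Results (a)--(c) come from one forcing, which uses Todorcevic's method of models as side conditions \cite{partition}. For each model we select two points in every fiber of the associated metrizable quotient. These two points account for all obstructions to amalgamation, so a third point of a fiber can be cut out generically. To make the selections cohere we use the trace of a maximal filter of closed sets, a device from the work on countable tightness and perfect preimages of $\omega_1$ \cite{balogh, eisworth}. The compactness argument in Lemma \ref{small} is in the spirit of \cite{szent}.

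All spaces are Hausdorff. A compact space is perfectly normal if and only if it is hereditarily Lindel\"of. In that case it is first countable and each closed set is a zero set. See \cite{engelking} for such facts. A \emph{model} is a countable elementary submodel of a sufficiently large $H(\theta)$ which contains the space under discussion.

\section{Fibers of metrizable quotients}\label{fibers}

Let $K$ be compact and let $E\subseteq C(K)$ be countable. Write $x\equiv_E y$ if $e(x)=e(y)$ for all $e\in E$. The equivalence classes $[x]_E$ are the \emph{$E$-fibers}. They are the fibers of the diagonal map $K\to\R^E$, and every continuous map of $K$ into a metrizable space has the same fibers as a map of this form. For a model $N$ we write $\equiv_N$ and $[x]_N$ when $E=N\cap C(K)$. If $K$ is first countable and $x\in N$, then $[x]_N=\{x\}$.

An \emph{$E$-basic set} is a finite union of finite intersections of sets $e^{-1}[I]$, where $e\in E$ and $I$ is a rational open interval. Such a set is a union of $E$-fibers. By compactness, if finitely many $E$-fibers lie in an open set $U$, then they lie in an $E$-basic subset of $U$.

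Let $\osc(f,F)$ be the diameter of $f[F]$. A family of subsets of $K$ is \emph{null} if for all $f\in C(K)$ and $\varepsilon>0$ only finitely many of its members $F$ satisfy $\osc(f,F)\geq\varepsilon$.

\begin{definition} Let $K$ be compact.
\begin{enumerate}
\item A continuous map $\pi$ defined on $K$ is \emph{fully closed} if $\pi[A]\cap\pi[B]$ is finite for all disjoint closed $A,B\subseteq K$. A continuous map into a metrizable space is \emph{tight} if these intersections are countable.
\item {\rm\cite{dissipated}} $K$ is \emph{dissipated} if every continuous map of $K$ into a metrizable space factors through a tight one.
\item {\rm\cite{fedorchuk}} $K$ is a \emph{Fedorchuk compactum} if $K=K_\gamma$ for a continuous inverse system $(K_\alpha)_{\alpha\leq\gamma}$ of compacta, where $K_0$ is a point and each $K_{\alpha+1}\to K_\alpha$ is a fully closed surjection with metrizable fibers.
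\item $K$ is \emph{finitely Suslinian} if every disjoint family of subcontinua of $K$ is null.
\end{enumerate}
\end{definition}

The split compact spaces of \cite{kosz} are Fedorchuk compacta with $\gamma=2$. Graphs, dendrites and linearly ordered compacta are finitely Suslinian, since they have bases of open sets with finite boundaries. An \emph{Aronszajn compactum} is a first countable compact space of weight $\omega_1$ such that, for every model $N$, only countably many $N$-fibers have more than one point \cite[Lemma 2.1]{hk}. Such a space is clearly dissipated.

The forcing will use the following property.

\begin{definition}\label{thin}
A compact space $K$ is \emph{thinly fibered} if there is a closed unbounded family $\EE$ of countable subsets of $C(K)$ such that every countable subset of $C(K)$ is included in a countable $E\subseteq C(K)$ satisfying:
\begin{enumerate}
\item[$(*)$] for all but countably many $E$-fibers $F$, whenever $E\subseteq E'\in\EE$, the $E'$-fibers included in $F$ form a null family.
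\end{enumerate}
\end{definition}

\begin{lemma}\label{connected}
If each closed subspace of a compact space $K$ has only countably many clopen sets, then for every model $N$ all $N$-fibers are connected.
\end{lemma}
\begin{proof}
Suppose that $[x]_N\subseteq U_0\cup U_1$, where $U_0,U_1$ are disjoint open sets which both meet $[x]_N$. By compactness there is a closed $L\in N$ with $[x]_N\subseteq L\subseteq U_0\cup U_1$. All clopen subsets of $L$ belong to $N$. So some $e\in N\cap C(K)$ equals $0$ on $L\cap U_0$ and $1$ on $L\cap U_1$. But $e$ is constant on $[x]_N$.
\end{proof}

\begin{lemma}\label{fed}
Every perfectly normal Fedorchuk compactum is dissipated.
\end{lemma}
\begin{proof}
Let $\pi_\alpha:K\to K_\alpha$ be the projections, and let $\mathcal T$ be the family of the fibers of all the $\pi_\alpha$. The members of $\mathcal T$ containing a given point form a well-ordered decreasing chain of closed sets. This chain is countable because $K$ is hereditarily Lindel\"of.

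First we show that each $f\in C(K)$ is nonconstant on only countably many members of $\mathcal T$. The functions with this property form a closed subalgebra. We prove by induction on $\alpha$ that it contains $g\circ\pi_\alpha$ for all $g\in C(K_\alpha)$. The case $\alpha=0$ is trivial, and the Stone--Weierstrass theorem handles limit steps.

Let $g\in C(K_{\alpha+1})$ and let $\rho:K_{\alpha+1}\to K_\alpha$ be the bonding map. As $\rho$ is fully closed, the set $S$ of those $p\in K_\alpha$ for which $g$ is nonconstant on $\rho^{-1}(p)$ is countable. For $a\in\Q$ let $e_a\in C(K_\alpha)$ have the zero set $\rho[\{g\leq a\}]$. Suppose that $g\circ\pi_{\alpha+1}$ is nonconstant on $P\in\mathcal T$. Then $P$ is a union of fibers of $\pi_\alpha$. Either $P\supseteq\pi_\alpha^{-1}(p)$ for some $p\in S$, or some $e_a\circ\pi_\alpha$ is nonconstant on $P$. Each alternative holds for only countably many $P$, which completes the induction.

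Now let $N$ be a model containing the inverse system, and let $x\equiv_N y$ be distinct. Let $\alpha$ be the largest ordinal with $\pi_\alpha(x)=\pi_\alpha(y)$, and let $P$ be the fiber of $\pi_\alpha$ containing $x$ and $y$. If $P\in N$, then $\alpha\in N$, and the metrizability of $\pi_{\alpha+1}[P]$ gives a function in $N$ separating $x$ from $y$. So $P\notin N$. By the first part of the proof, every $e\in N\cap C(K)$ is constant on $P$, that is, $P\subseteq[x]_N$.

Consequently, every $N$-fiber on which a given $f\in C(K)$ is nonconstant includes a member of $\mathcal T$ on which $f$ is nonconstant. So there are only countably many such $N$-fibers. By Urysohn's lemma the diagonal map of $N\cap C(K)$ is tight. Since $N$ can include any given countable subset of $C(K)$, the space is dissipated.
\end{proof}

The next lemma adapts the three-set argument of \cite[Theorem 4.3]{kunenloc}.

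\begin{lemma}\label{oca}
Assume OCA. Every perfectly normal dissipated compactum is thinly fibered.
\end{lemma}
\begin{proof}
It suffices to show that a tight map $\pi:K\to M$ has only countably many fibers with at least three points. Suppose that the set $Y\subseteq M$ of points with such fibers is uncountable. For $r\in Y$ and $i<3$ choose $z^i_r\in\pi^{-1}(r)$ and open sets $U^i_r\ni z^i_r$ such that $U^0_r,U^1_r,U^2_r$ have disjoint closures. Put $Q^i_r=\pi[\overline{U^i_r}]$. Give $Y$ the separable metrizable topology obtained by identifying $r$ with $(r,Q^0_r,Q^1_r,Q^2_r)$ and using the Hausdorff metric.

For each $i$, the relation ``$s\notin Q^i_r$ and $r\notin Q^i_s$'' is open. It has no uncountable homogeneous set, since the corresponding points $z^i_r$ would form a discrete subspace. After three applications of OCA we may assume that $s\in Q^i_r$ or $r\in Q^i_s$ for all $i<3$ and all $r,s\in Y$.

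The set $Z_r=\bigcup_{i\neq j}(Q^i_r\cap Q^j_r)$ is closed and countable. By the pigeonhole principle, $s\in Z_r$ or $r\in Z_s$ for all $r,s\in Y$. Take a countable dense $D\subseteq Y$ and $s\in Y\setminus\bigcup_{r\in D}Z_r$. Then $D\subseteq Z_s$, so $Y\subseteq Z_s$, a contradiction.
\end{proof}

\section{A ZFC example}

This section is independent of the later ones. As in \cite[Theorem 3.2]{kosz}, we use the enumeration argument of Ciesielski and Pol \cite{cpol}. The new point is to control countably many coordinates at once.

\begin{theorem}\label{zfc}
There is a nonmetrizable Fedorchuk compactum $K$ such that every nonmetrizable closed subspace of $K^\N$ contains a Hilbert cube.
\end{theorem}
\begin{proof}
Let $Q=[0,1]^\N$, with a dense sequence $(q_n)$, and let $P=([0,1]\times Q)^\N$. For $u\in P$ let $u_j\in[0,1]$ be the first entry of $u(j)$. Let $(A_\xi,i_\xi)_{\xi<\cc}$ list all pairs $(A,i)$ such that $A\subseteq P$ is countable, $i\in\N$, and the compact set $\{u_i:u\in\overline A\}$ is uncountable, hence of size $\cc$.

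By recursion we choose $w^\xi\in\overline{A_\xi}$, a real $r_\xi$ and a continuous $f_\xi:[0,1]\setminus\{r_\xi\}\to Q$. Choose $w^\xi$ so that $r_\xi=w^\xi_{i_\xi}$ differs from all $w^\eta_j$ with $\eta<\xi$ and from all $u_j$ with $u\in A_\xi$. Put $J_\xi=\{j:w^\xi_j=r_\xi\}$. Take a sequence $(u^{\xi,n})_n$ in $A_\xi$ converging to $w^\xi$. Passing to a subsequence, we arrange that:
\begin{enumerate}
\item if $w^\xi_j=r_\eta$ with $\eta<\xi$, then either $u^{\xi,n}_j=r_\eta$ for almost all $n$, or $f_\eta(u^{\xi,n}_j)$ is defined for almost all $n$ and converges;
\item the finite sets $B_n=\{u^{\xi,n}_j:j\in J_\xi,\ j\leq n\}$ are pairwise disjoint and converge to $r_\xi$.
\end{enumerate}
By Tietze's theorem we can choose $f_\xi$ equal to $q_n$ on $B_n$ for every $n$.

Let $K$ consist of all $x\in[0,1]^{\{*\}}\times Q^{\cc}$ such that $x(\xi)=f_\xi(x(*))$ whenever $x(*)\neq r_\xi$. It is compact. The map $x\mapsto x(*)$ is fully closed, and its nontrivial fibers are the $\cc$ Hilbert cubes over the points $r_\xi$. The space $K$ is nonmetrizable because no countable set of coordinates separates its points.

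Code $x\in K$ by $(x(*),x(\xi))$ if $x(*)=r_\xi$, and by $(x(*),0)$ if $x(*)$ is none of the $r_\xi$. Coding each coordinate, we code the points of $K^\N$ by points of $P$.

Let $L\subseteq K^\N$ be closed and nonmetrizable. For some $i$ the set $\{y(i)(*):y\in L\}$ is uncountable, since otherwise countably many coordinates would separate the points of $L$. So for some $\xi$ the set $A_\xi$ consists of codes of points of $L$. Let $y^n\in L$ have the code $u^{\xi,n}$.

If $j\notin J_\xi$, then $y^n(j)$ converges in $K$. Indeed, the only coordinate in doubt is an $\eta$ with $r_\eta=w^\xi_j$. Such an $\eta$ is smaller than $\xi$, so convergence follows from (1) and the convergence of the codes. If $j\in J_\xi$, then all coordinates of $y^n(j)$ other than $\xi$ converge, and $y^n(j)(\xi)=q_n$ for $n\geq j$. Hence for every $t\in Q$ the sequence $(y^n)$ has a limit $y_t\in L$ along any subsequence on which $q_n\to t$. The map $t\mapsto y_t$ embeds $Q$ into $L$.
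\end{proof}

\section{Selecting two points in every fiber}\label{selections}

Throughout this section $K$ is a perfectly normal compactum and $C=C(K)$. No additional axioms are used. Fix a regular $\kappa$ so large that $H(\kappa)$ contains every set of finite tuples of points of $K$, subsets of $K$, and elements and subsets of $C$. The letter $M$ denotes a countable elementary submodel of $H(\kappa)$ containing $K$. The letter $E$ denotes a countable subset of $C$.

\begin{lemma}\label{small}
Let $A\in M$ be a set of triples $(\bar x',\bar f',E')$ with $\bar x'\in K^m$ and $\bar f'\in C^n$. Suppose that $(\bar x,\bar f,E)\in A$ and $E\supseteq M\cap C$. Then for every rational $\varepsilon>0$ there is $(\bar x',\bar f',E')\in A\cap M$ such that, for all $i\leq m$ and $k\leq n$,
\[
\osc(f_k,[x'_i]_{E'})<\varepsilon\quad\text{and}\quad\osc(f'_k,[x_i]_{E'})<\varepsilon .
\]
\end{lemma}
\begin{proof}
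Write $b=(\bar x^b,\bar f^b,E^b)$ for $b\in A$. Call $B\subseteq A$ \emph{cofinal} if every countable subset of $C$ is included in $E^b$ for some $b\in B$. By elementarity $A$ is cofinal. A finite union of noncofinal sets is noncofinal. So, by compactness, there is $\bar y\in K^m$ such that $\{b\in A:\bar x^b\in V\}$ is cofinal for each neighborhood $V$ of $\bar y$. We may take $\bar y\in M$.

Since $[y_i]_M=\{y_i\}$, there are a finite $a\subseteq M\cap C$ and $a$-basic sets $O_i\ni y_i$ with $\osc(f_k,O_i)<\varepsilon$ for all $k$. The set
\[
B=\{b\in A: a\subseteq E^b \text{ and } x^b_i\in O_i\text{ for all }i\}
\]
is cofinal and belongs to $M$. Every $b\in B$ satisfies the first inequality, because $[x^b_i]_{E^b}\subseteq O_i$.

For $b\in B$ let $G_b$ be the set of all $w\in K$ such that $\osc(f^b_k,[w]_{E^b})<\varepsilon$ for all $k$. It is open, since $\equiv_{E^b}$ is a closed relation. As $K$ is first countable and $B$ is cofinal, for each $\bar w\in K^m$ there is $b\in B$ such that all the fibers $[w_i]_{E^b}$ are singletons. Thus the sets $(G_b)^m$ cover $K^m$. There is a finite subcover indexed by elements of $M$, and one of its members contains $\bar x$.
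\end{proof}

\begin{definition}\label{obstruction}
Let $\bar x\in K^m$ and let $H\subseteq K$ be closed. The pair $(\bar x,H)$ is an \emph{obstruction for $M$} if there is a set $A\in M$ of triples $(\bar x',H',E')$, with $\bar x'\in K^m$ and $H'\subseteq K$ closed, such that:
\begin{enumerate}
\item $(\bar x,H,E)\in A$ for some $E\supseteq M\cap C$;
\item for every $(\bar x',H',E')\in A\cap M$ there is $i$ such that $[x'_i]_{E'}$ meets $H$ or $[x_i]_{E'}$ meets $H'$.
\end{enumerate}
Let $Z=K^K\times K^K$ with the product topology. Let $\Gamma(M)$ be the set of all $\sigma=(\sigma^0,\sigma^1)\in Z$ such that:
\begin{enumerate}
\item[(S1)] $\sigma^j(x)\equiv_M x$ for all $x\in K$ and $j<2$;
\item[(S2)] $\sigma^j(x)=\sigma^j(y)$ whenever $x\equiv_M y$ and $j<2$;
\item[(S3)] if $(\bar x,H)$ is an obstruction for $M$, then $\sigma^j(x_i)\in H$ for some $i,j$.
\end{enumerate}
\end{definition}

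The maps $\sigma^j$ are not required to be continuous.

\begin{lemma}\label{exists} $\Gamma(M)\neq\emptyset$.
\end{lemma}
\begin{proof}
For each closed $H$ fix $f_H\in C$ with the zero set $H$. The set $\Gamma(M)$ is defined by closed conditions of three kinds, where $\varepsilon$ ranges over the positive rationals:
\begin{itemize}
\item $|e(\sigma^j(x))-e(x)|\leq3\varepsilon$, for $e\in M\cap C$ and $x\in K$;
\item the instances of (S2);
\item $\min_{i,j}|f_H(\sigma^j(x_i))|\leq3\varepsilon$, for obstructions $(\bar x,H)$.
\end{itemize}
As $Z$ is compact, it is enough to satisfy finitely many of them with a common $\varepsilon$.

Let $\bar x\in K^m$ and $\bar f\in C^n$ list the points and functions occurring in these conditions. Choose rationals $c_{ik}$ with $|f_k(x_i)-c_{ik}|<\varepsilon$. Choose a finite $R\subseteq\Q^n$ at Hausdorff distance less than $\varepsilon$ from $\bar f[K]$, in the maximum norm. Let $A$ consist of all $(\bar x',\bar f',E')$ such that:
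\begin{enumerate}[(i)]
\item $x'_i\equiv_{E'}x'_l$ whenever $x_i\equiv_M x_l$;
\item if $f_k\in M$, then $f'_k=f_k$ and $|f_k(x'_i)-c_{ik}|<\varepsilon$ for all $i$;
\item $\bar f'[K]$ is at Hausdorff distance less than $\varepsilon$ from $R$;
\item for each of the given obstructions $((x_{i_1},\dots,x_{i_s}),H)$, with $f_H=f_k$ and with a fixed witness $B\in M$, there is $E''\supseteq E'$ such that
\[((x'_{i_1},\dots,x'_{i_s}),(f'_k)^{-1}(0),E'')\in B.\]
\end{enumerate}
Only finitely many parameters from $M$ occur here, so $A\in M$. Also $(\bar x,\bar f,M\cap C)\in A$. Take $(\bar x',\bar f',E')\in A\cap M$ as in Lemma \ref{small}.

Choose $\sigma^0(x_i)\in[x'_i]_{E'}$. Using (iii), choose $\sigma^1(x_i)$ so that
\[\|\bar f(\sigma^1(x_i))-\bar f'(x_i)\|<2\varepsilon.\]
Both choices can be made to depend only on $[x_i]_M$: the first by (i), and the second because $\bar f'\in M$. So the instances of (S2) hold. The conditions of the first kind follow from (ii) and $\osc(f_k,[x'_i]_{E'})<\varepsilon$.

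Consider an obstruction as in (iv). We may take $E''\in M$. Then for some $i\in\{i_1,\dots,i_s\}$ either $f_k$ has a zero in $[x'_i]_{E'}$, or $f'_k$ has a zero in $[x_i]_{E'}$. In the first case $|f_k(\sigma^0(x_i))|<\varepsilon$. In the second, $|f'_k(x_i)|<\varepsilon$, and so $|f_k(\sigma^1(x_i))|<3\varepsilon$.
\end{proof}

We now make the selections for different models cohere. For $S\subseteq Z$ let $S^\omega$ be the union of the closures of the countable subsets of $S$. Call $S$ \emph{$\omega$-closed} if $S^\omega=S$. Every set $S^\omega$ is $\omega$-closed. For $a\in H(\kappa)$ put
\[\Gamma_a=\bigcup\{\Gamma(M):a\in M\}.\]
By Lemma \ref{exists} the sets $\Gamma_a^\omega$ have the finite intersection property. Extend them to a maximal family $\FF$ of $\omega$-closed sets with this property. Call $S\subseteq Z$ \emph{large} if it meets every member of $\FF$. By maximality $\FF$ is closed under finite intersections, and $S^\omega\in\FF$ for every large $S$.

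Fix a well-ordering of $Z$ and a regular $\lambda$ much larger than $\kappa$. Let $\mathcal C$ be the set of countable $N\prec H(\lambda)$ which contain $K$, $\kappa$, $\FF$ and the well-ordering. For $N\in\mathcal C$ let $\sigma_N$ be the least element of
\[
\bigcap\{\overline{F\cap N}:F\in\FF\cap N\}.
\]
This set is nonempty by elementarity and compactness. If $N'\in N$ are both in $\mathcal C$, then $\sigma_{N'}\in N$.

\begin{lemma}\label{trace} Let $N\in\mathcal C$ and let $S\in N$ be a subset of $Z$.
\begin{enumerate}
\item If $S$ is large, then $\sigma_N\in\overline{S\cap N}$.
\item If $\sigma_N\in S$, then $S$ is large.
\item $\sigma_N\in\Gamma(N\cap H(\kappa))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each point of $S^\omega\cap N$ lies in the closure of a countable subset of $S$ which belongs to $N$, and so is included in $N$. Hence $S^\omega\in\FF$ implies $\sigma_N\in\overline{S\cap N}$. This gives (1).

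Each $F\in\FF\cap N$ is $\omega$-closed and therefore contains $\sigma_N$. So if $\sigma_N\in S$, then $S$ meets all these sets, and (2) follows by elementarity.

For (3) let $M=N\cap H(\kappa)$ and $a\in M$. By the first paragraph $\sigma_N\in\overline{\Gamma_a\cap N}$. Each $\tau\in\Gamma_a\cap N$ lies in $\Gamma(M')$ for some $M'\in N$ with $a\in M'$, and then $M'\subseteq M$. Thus $\tau$ satisfies (S2) for $M$. If $a\in C$, then $a\circ\tau^j=a$ for $j<2$. If $a$ witnesses that $(\bar x,H)$ is an obstruction for $M$, then it also witnesses this for $M'$, so some $\tau^j(x_i)$ is in $H$. All these conditions are closed, so they pass to $\sigma_N$.
\end{proof}

Let $\NN\subseteq\mathcal C$ be a finite $\in$-chain. For $Y\subseteq K$ let $\langle Y\rangle_\NN$ be the closure of $Y$ under the maps $\sigma^j_N$, where $N\in\NN$ and $j<2$. By (S1) and (S2), $\sigma^i_N\circ\sigma^j_{N'}=\sigma^i_N$ whenever $N\subseteq N'$. Consequently:
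\begin{enumerate}
\item[$(\dagger)$] every point of $\langle Y\rangle_\NN$ is obtained from a point of $Y$ by applying such maps along a strictly increasing, possibly empty, sequence of models.
\end{enumerate}
In particular $\langle Y\rangle_\NN$ is finite when $Y$ is. Note also that $\sigma^j_N$ fixes every point of $K\cap N$.

\section{Totally disconnected reflection in continuous images}

\begin{theorem}\label{forcing}
Assume PFA. Every perfectly normal thinly fibered compactum $K$ has an at most two-to-one continuous map into a metrizable space.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{selections}. Fix $\EE$ as in Definition \ref{thin} and restrict $\mathcal C$ to the models containing $\EE$. Then $N\cap C\in\EE$ for all $N\in\mathcal C$.

Let $\PP$ consist of the triples $p=(\NN_p,X_p,H_p)$ such that:
\begin{itemize}
\item $\NN_p\subseteq\mathcal C$ is a finite $\in$-chain;
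\item $X_p\subseteq K$ is finite and $\langle X_p\rangle_{\NN_p}=X_p$;
\item $H_p\subseteq K$ is closed and disjoint from $X_p$.
\end{itemize}
Order $\PP$ by reverse inclusion in each coordinate. Let $N^*\prec H(\theta)$ be countable, where $\theta$ is large and $N^*$ contains all the objects fixed so far. Put $N=N^*\cap H(\lambda)$.

If $p\in\PP\cap N^*$, then $(\NN_p\cup\{N\},X_p,H_p)$ is a condition, because $\sigma_N^j$ fixes the points of $X_p$. We show that every condition $q$ with $N\in\NN_q$ is $(N^*,\PP)$-generic. It follows that $\PP$ is proper.

Let $D\in N^*$ be dense and open. We may assume $q\in D$, and we must find $s\in D\cap N^*$ compatible with $q$. Write $\NN^-=\NN_q\cap N$ and
\[\NN^+=\NN_q\setminus N=\{N=N_1\in\dots\in N_k\}.\]
Let $\bar x\in K^m$ enumerate $X_q$.

\smallskip
\emph{Step 1: a tree of candidates.}
Say that $r\in D$ \emph{resembles} $q$ if $|X_r|=m$ and $\NN_r$ consists of $\NN^-$ followed by $k$ further models $N^r_1\in\dots\in N^r_k$. Let $A_0$ be the set of all tuples
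\[
(\bar x^r,H_r,N^r_1\cap C,\sigma_{N^r_1},\dots,\sigma_{N^r_k}),
\]
where $r$ resembles $q$ and $\bar x^r$ enumerates $X_r$. Then $A_0\in N$. Let $A$ be the set of the triples $(\bar x^r,H_r,N^r_1\cap C)$ for which, in addition, $A_0\in N^r_1$. Then $A\in N\cap H(\kappa)$ and $(\bar x,H_q,N\cap C)\in A$.

All the points $\sigma^j_N(x_i)$ are in $X_q$, hence outside $H_q$. By Lemma \ref{trace} (3), $(\bar x,H_q)$ is not an obstruction for $N\cap H(\kappa)$. So there is $r\in N^*$ resembling $q$ such that $A_0\in N^r_1$ and, for all $i$,
\[
[x^r_i]_{N^r_1}\cap H_q=\emptyset\quad\text{and}\quad[x_i]_{N^r_1}\cap H_r=\emptyset .
\]
Choose a finite $a\subseteq N^r_1\cap C$ and $a$-basic sets $O\supseteq X_r$ and $O'\supseteq X_q$ with $O\cap H_q=O'\cap H_r=\emptyset$.

Let $T_k$ be the set of all $\bar\tau\in Z^k$ for which there is $(\bar x',H',E',\bar\tau)\in A_0$ with
\begin{equation}\label{rectangle}
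\bar x'\in O^m,\qquad H'\cap O'=\emptyset,\qquad a\subseteq E'.
\end{equation}
For $l=k,\dots,1$ let $T_{l-1}$ be the set of all $t\in Z^{l-1}$ such that $\{\tau:t^\frown\tau\in T_l\}$ is large. All these sets belong to $N^r_1$, and so to $N$. We have $(\sigma_{N^r_1},\dots,\sigma_{N^r_k})\in T_k$. Applying Lemma \ref{trace} (2) to $N^r_k,\dots,N^r_1$ in turn, we get $(\sigma_{N^r_1},\dots,\sigma_{N^r_l})\in T_l$ for every $l\leq k$. In particular $\emptyset\in T_0$.

\smallskip
\emph{Step 2: choosing a branch.}
Let
\[G=\{y\in K:\langle\{y\}\rangle_{\NN^+}\cap H_q=\emptyset\}.\]
Then $X_q\subseteq G$ and $\langle G\rangle_{\NN^+}=G$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $Y\subseteq G$ be finite. Let $S\in N$ be a large set of elements of the form $\sigma_{N'}$. Then some $\tau\in S\cap N$ satisfies $\tau^0[Y]\cup\tau^1[Y]\subseteq G$.}
\smallskip

For $y\in Y$ and $j<2$ we define an open neighborhood $V^j_y$ of the point $y^j=\sigma^j_N(y)\in G$. There are two cases.

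\emph{Case 1: $[y]_E$ meets $N$ for every countable $E\subseteq C$ in $N$.} Put $V^j_y=K\setminus H_q$.

\emph{Case 2: otherwise.} By elementarity there is $E_y\in N$ satisfying $(*)$ such that $F=[y]_{E_y}$ misses $N$. The countably many exceptional fibers in $(*)$ belong to $N$ and so meet $N$. Hence $F$ is not exceptional. Note that $y^j\in F$.

Take $f\in C$ which vanishes on $H_q$ and has $f(y^j)=1$. For each $l\leq k$, only finitely many $N_l$-fibers $F'\subseteq F$ have $\osc(f,F')\geq1/2$. Obtain $V^j_y$ by removing from $\{f>1/2\}$ all those among these fibers which do not contain $y^j$.

We check that $V^j_y\cap F\subseteq G$. Let $z\in V^j_y\cap F$, so that $z\notin H_q$. By $(\dagger)$, any other point $w$ of $\langle\{z\}\rangle_{\NN^+}$ is obtained from $z$ along an increasing sequence of models starting with some $N_l$. If $z\equiv_{N_l}y^j$, then $w\in\langle\{y^j\}\rangle_{\NN^+}$ by (S2), and so $w\notin H_q$. Otherwise $\osc(f,[z]_{N_l})<1/2$. Since $w\in[z]_{N_l}$ by (S1), we get $f(w)>0$, and again $w\notin H_q$.

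Now let $E^*\in N$ be the union of the sets $E_y$ from Case 2. The set $S\cap\Gamma_{E^*}^\omega$ is large and belongs to $N$. By Lemma \ref{trace} (1) it has an element $\tau\in N$ with $\tau^j(y)\in V^j_y$ for all $y\in Y$ and $j<2$.

In Case 2 we have $\tau^j(y)\equiv_{E^*}y$, because $\tau\in\Gamma_{E^*}^\omega$. So $\tau^j(y)\in V^j_y\cap[y]_{E_y}\subseteq G$. In Case 1, use (S2) and elementarity to find a countable $E\in N$ such that $\tau^0$ and $\tau^1$ are constant on $E$-fibers. Pick $y_0\in[y]_E\cap N$. Then $\tau^j(y)=\tau^j(y_0)\in N$. This point lies outside $H_q$ and is fixed by all the maps $\sigma^i_{N_l}$, so it is in $G$. The Claim is proved.

\smallskip
Put $Y_0=X_q$. Using the Claim, choose $\tau_1,\dots,\tau_k\in N$ successively so that $(\tau_1,\dots,\tau_l)\in T_l$ and
\[
Y_l=Y_{l-1}\cup\tau_l^0[Y_{l-1}]\cup\tau_l^1[Y_{l-1}]\subseteq G .
\]
By elementarity there is $s\in D\cap N^*$ resembling $q$ such that $\sigma_{N^s_l}=\tau_l$ for all $l$ and $(\bar x^s,H_s,N^s_1\cap C)$ satisfies \eqref{rectangle}.

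\smallskip
\emph{Step 3: the amalgamation.}
The set $\NN=\NN_s\cup\NN_q$ is an $\in$-chain. As $X_s\subseteq N$, we have $\langle X_s\rangle_\NN=X_s$. This set misses $H_s$, and it misses $H_q$ because $X_s\subseteq O$.

By $(\dagger)$ we have $\langle X_q\rangle_\NN=\langle Y_k\rangle_{\NN^+}$. This set is included in $G$, so it misses $H_q$. By (S1), each of its points is $N^s_1$-equivalent to a point of $X_q$. Since $a\subseteq N^s_1$, it is included in $O'$, and so it misses $H_s$. Therefore
\[(\NN,\ X_s\cup\langle X_q\rangle_\NN,\ H_s\cup H_q)\]
is a common extension of $s$ and $q$. This proves that $q$ is generic.

\smallskip
\emph{Step 4: no $N$-fiber has three points.}
Suppose that $[x]_N$ has at least three points. Put $X=\{\sigma^0_N(x),\sigma^1_N(x)\}$. Let $H$ be a closed neighborhood of a point of $[x]_N\setminus X$ with $H\cap X=\emptyset$. Then $q_0=(\{N\},X,H)$ is a condition.

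For countable $E\subseteq C$ let $D_E$ be the open set of all $p\in\PP$ such that some point of $X_p$ is $E$-equivalent to a point of $\Int H_p$. We have $q_0\in D_E$ for every $E\in N$.

There is a condition $p^*$ below which all the sets $D_E$ are dense. Otherwise the conditions $p$ which have no extension in some $D_E$ would form a dense open set in $N^*$. The generic condition $q_0$ would be compatible with such a $p\in N^*$, and the corresponding $E$ could be taken in $N$. This contradicts $q_0\in D_E$.

Force below $p^*$. By properness, each countable set of ground model functions is covered by a countable set from the ground model. So we can recursively choose, for $\xi<\omega_1$, conditions $p_\xi$ in the generic filter and points $x_\xi\in X_{p_\xi}$ and $z_\xi\in\Int H_{p_\xi}$ such that
\[f_{H_{p_\eta}}(x_\xi)=f_{H_{p_\eta}}(z_\xi)\quad\text{for all }\eta<\xi.\]
Here $f_H$ has the zero set $H$, and interiors are computed in the ground model. Compatibility gives $x_\xi\notin H_{p_\eta}$, and hence $z_\xi\notin H_{p_\eta}$, for $\eta<\xi$.

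Apply PFA to the $\omega_1$ dense sets deciding the pairs $(z_\xi,H_{p_\xi})$. We obtain in the ground model points $z_\xi$ and closed sets $H_\xi$ with $z_\xi\in\Int H_\xi$ and $z_\xi\notin H_\eta$ for $\eta<\xi<\omega_1$. Then $\{z_\xi:\xi<\omega_1\}$ is not Lindel\"of, a contradiction.

Thus the diagonal map of $N\cap C$ is at most two-to-one.
\end{proof}

\begin{theorem}\label{fremlin} Assume PFA.
\begin{enumerate}
\item Every perfectly normal compactum which is dissipated or Fedorchuk has an at most two-to-one continuous map into a metrizable space.
\item There is no hereditarily Lindel\"of Aronszajn compactum.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas \ref{fed} and \ref{oca} and Theorem \ref{forcing}.

Suppose that $K$ is a hereditarily Lindel\"of Aronszajn compactum. By (1) there is a model $N$ all of whose fibers have at most two points. Only countably many of them have two points. So countably many continuous functions separate the points of $K$, although $K$ has weight $\omega_1$.
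\end{proof}

\begin{theorem}\label{main}
Assume PFA. Let $K$ be a nonmetrizable compact space satisfying one of the following:
\begin{enumerate}
\item $K$ is dissipated;
\item $K$ is a Fedorchuk compactum;
\item $K$ has a continuous map into a metrizable space with finitely Suslinian fibers.
\end{enumerate}
Then some closed subspace of $K$ maps continuously onto a nonmetrizable totally disconnected space.
\end{theorem}
\begin{proof}
Suppose not. Under MA$+\neg$CH, every compact space for which the conclusion fails is hereditarily Lindel\"of \cite[Lemma 4.1 and Proposition 4.2 (9)]{kosz}. So $K$ is perfectly normal. Each closed $L\subseteq K$ has only countably many clopen sets, since it maps onto the Stone space of its clopen algebra. By Lemma \ref{connected}, all $N$-fibers are connected for every model $N$.

We claim that $K$ is thinly fibered. In cases (1) and (2) this follows from Lemmas \ref{fed} and \ref{oca}. In case (3) let $\EE$ be a closed unbounded family of sets of the form $N\cap C(K)$. Let $E$ be any countable set whose fibers refine those of the given map. Every $E$-fiber $F$ is then finitely Suslinian. If $E\subseteq E'\in\EE$, the $E'$-fibers in $F$ are disjoint continua, so they form a null family. Thus $(*)$ holds.

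By Theorem \ref{forcing} there is a model $N$ all of whose fibers have at most two points. Being connected, they are singletons. So $K$ is metrizable, a contradiction.
\end{proof}

\begin{corollary}\label{rudin}
Assume PFA. A locally connected perfectly normal compactum satisfying one of (1)--(3) of Theorem \ref{main} is metrizable.
\end{corollary}
\begin{proof}
Let $L$ be a closed subspace, and let $(V_n)$ be a base of open neighborhoods of $L$. The components of $V_n$ are open, so only finitely many of them meet $L$. Each clopen subset of $L$ is the trace on $L$ of a union of components of some $V_n$. Hence $L$ has only countably many clopen sets, and all its totally disconnected continuous images are metrizable. Now apply Theorem \ref{main}.
\end{proof}

Section \ref{selections} applies to every perfectly normal compactum, and thin fibering is used only in Case 2 of the Claim. So that case is the only gap between the present argument and a solution, under PFA, of Question \ref{question} (2) and of the problems of Fremlin and Rudin. We do not know how to handle it in general, even for spaces which map into a metrizable space with metrizable fibers.

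\end{document}
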